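\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hot}{\mathsf{Hot}}
\DeclareMathOperator{\Ac}{\mathsf{Ac}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Prod}{\mathsf{Prod}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\proj}{{\mathsf{proj}}}
\newcommand{\inj}{{\mathsf{inj}}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\mx}{{\mathsf{max}}}
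\newcommand{\mn}{{\mathsf{min}}}
\newcommand{\sop}{{\mathsf{op}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\boZ}{{\mathbb Z}}
\newcommand{\boN}{{\mathbb N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\begin{document}

\title{Derived Equivalences in $\infty$-Tilting Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\infty$-tilting-cotilting correspondence of Positselski and \v S\v tov\'\i\v cek to a classification of the related derived categories, with no closure conditions on the tilting classes. The $\infty$-tilting classes of an $\infty$-tilting object correspond bijectively to those Verdier quotients of one fixed triangulated category which lie over the derived categories of both hearts, and the comparison functors are always Verdier quotients. On the other hand, we prove that closure under products and coproducts is necessary for a tilting equivalence between a pseudo-coderived and a pseudo-contraderived category whose quotient functors preserve (co)products. Finally, we construct an $\infty$-tilting module over an eight-dimensional self-injective algebra which induces no such equivalence.
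\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

A tilting object of finite projective dimension gives rise to an equivalence between the derived categories of two abelian categories. The $\infty$-tilting theory of Positselski and \v S\v tov\'\i\v cek~\cite{PS} describes what remains of this when no finiteness is assumed. It attaches to an $\infty$-tilting object $T$ in an abelian category $\A$ a second abelian category $\B$ with an $\infty$-cotilting object, and it matches the $\infty$-tilting classes $\E\subset\A$ with the $\infty$-cotilting classes $\F\subset\B$. The exact categories $\E$ and $\F$ are equivalent, so $\D(\E)\simeq\D(\F)$.

The meaning of this triangulated equivalence for $\A$ and $\B$ is explained in~\cite[Section~4]{PS} under an additional hypothesis: $\E$ has to be closed under coproducts and $\F$ under products. Then $\D(\E)$ is a \emph{pseudo-coderived} category, that is, a Verdier quotient of the coderived category $\D^\co(\A)$ lying over $\D(\A)$. Dually, $\D(\F)$ is a \emph{pseudo-contraderived} category. Moreover, different choices of such classes are related by Verdier quotient functors.

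In this paper we determine which of these conclusions survive without the hypothesis. The main results are the following.
\begin{enumerate}
\item For \emph{any} two $\infty$-tilting classes $\E\subset\E'$, the functors
$\D(\E)\to\D(\E')\to\D(\A)$ and $\D(\F)\to\D(\F')\to\D(\B)$ are Verdier quotient functors. Furthermore, the correspondence of~\cite{PS} acquires a third term. If $\E_\mn$ is the smallest $\infty$-tilting class, then the $\infty$-tilting classes correspond bijectively to the thick subcategories of $\D(\E_\mn)$ which vanish in both $\D(\A)$ and $\D(\B)$ (Theorem~\ref{main-thm}).
\item The class $\E$ is closed under products, or under coproducts, if and only if $\F$ is (Proposition~\ref{closure-prop}). This answers the question posed after~\cite[Lemma~4.1]{PS}.
\item Consider the pseudo-coderived categories of $\A$ obtained by annihilating a class of complexes closed under coproducts, and dually for~$\B$. Such a pseudo-coderived category is equivalent to such a pseudo-contraderived one, compatibly with the tilting and cotilting objects, if and only if it is $\D(\E)$ for an $\infty$-tilting class $\E$ closed under products and coproducts (Theorem~\ref{pseudo-thm}). So the construction of~\cite{PS} yields all of them.
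\item There is a countably generated $\infty$-tilting module over an eight-dimensional self-injective algebra for which no $\infty$-tilting class is closed under coproducts. It induces no equivalence as in~(3), and the functor $\Hot(\A_\inj)\to\D(\E)$ fails to be essentially surjective for every $\E$ (Theorem~\ref{example-thm}).
\end{enumerate}
By~(4), the pseudo-derived equivalence cannot be obtained for all $\infty$-tilting objects, and the statements in~(1) cannot be extended upwards to the coderived category.

\medskip

Let us describe the earlier work. Finitely generated tilting modules of infinite projective dimension go back to Wakamatsu~\cite{Wak}. For these, and more generally for semidualizing bimodules, the Auslander and Bass classes are closed under products and coproducts~\cite[Proposition~4.2]{HW}. The resulting pseudo-derived equivalences were extended to complexes of bimodules by Positselski~\cite{Pps}. For infinitely generated tilting objects of finite projective dimension in the sense of~\cite{PS0}, the closure properties are again automatic.

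For classes without closure properties, \cite[Section~5]{PS} provides a pair of t-structures on $\D(\E)$. The closest result to~(1) that we know is~\cite[Theorem~1.1]{Pbic}. It shows that $\D(\E)\to\D(\A)$ is a Verdier quotient functor, with a right adjoint, if $\A$ has enough homotopy injective complexes of injectives; this covers all Grothendieck categories. We need no such assumption, though we obtain no adjoint. The assertion about $\D(\E)\to\D(\E')$ and the classification appear to be new even for modules over a ring. The latter is similar in spirit to the description by Krause and Stevenson~\cite{KS} of the thick subcategories of a stable derived category. Concerning~(4), Hua, Li, and Zhang~\cite[Example~B]{HLZ} have recently found a commutative Noetherian ring whose Gorenstein injective modules are not closed under coproducts. This shows that the \emph{largest} $\infty$-tilting class need not be closed under coproducts, but in their setting the smallest one is.

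\medskip

The paper is organized as follows. Section~\ref{classes-secn} recalls the correspondence and proves~(2). In Section~\ref{mixed-secn} we introduce our main tool, the complexes whose terms belong to $\Add(T)$ in low degrees and are injective in high degrees. These replace both $\Hot(\A_\inj)$ and $\Hot(\B_\proj)$. The results~(1) and~(3) are deduced in Sections~\ref{correspondence-secn} and~\ref{pseudo-secn}, and the example~(4) is constructed in Section~\ref{examples-secn}. Verdier quotients are formed in a larger universe when necessary.

\Section{\texorpdfstring{$\infty$}{Infinity}-Tilting Classes and Their Closure Properties}
\label{classes-secn}

Throughout the paper, $\A$ is a complete, cocomplete abelian category with an injective cogenerator~$J$. Its coproducts are exact, and $\A_\inj=\Prod(J)$. As usual, $\Add(T)$ and $\Prod(J)$ consist of the direct summands of coproducts of copies of $T$ and of products of copies of~$J$, respectively.

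Let $T\in\A$ satisfy $\Ext^i_\A(T,T^{(X)})=0$ for all $i>0$ and all sets~$X$. Denote by $\E_\mx$ the class of objects $Z$ such that $\Ext_\A^i(T,Z)=0$ for all $i>0$ and $Z$ has a left resolution by objects of $\Add(T)$ which stays exact under $\Hom_\A(T,{-})$. The object $T$ is \emph{$\infty$-tilting} if $\A_\inj\subset\E_\mx$. We fix such an object.

By an \emph{$\infty$-tilting class} we mean a full subcategory $\E\subset\A$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\E$ contains $\A_\inj$ and $\Add(T)$;
\item $\Ext^1_\A(T,Z)=0$ for all $Z\in\E$;
\item $\E$ is closed under extensions, cokernels of monomorphisms, and direct summands;
\item for $Z\in\E$, any \emph{$\Add(T)$-precover} $T'\to Z$ (a morphism from $T'\in\Add(T)$ which $\Hom_\A(T,{-})$ makes surjective) is an epimorphism with kernel in~$\E$.
\end{enumerate}
In the language of~\cite{PS}, this says that $(T,\E)$ is an $\infty$-tilting pair and $\E$ is closed under direct summands. The latter can always be achieved~\cite[Lemma~3.2]{PS}. The notions of an $\infty$-cotilting object and class are dual.

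The next theorem collects the results of~\cite[Sections~1--3]{PS} that we use.

\begin{thm}[Positselski--\v S\v tov\'\i\v cek] \label{ps-thm}
\textup{(a)} There is a smallest $\infty$-tilting class\/ $\E_\mn$, and\/ $\E_\mx$ is the largest one. A full subcategory of\/ $\E_\mx$ satisfying\/~\textup{(i)} is an $\infty$-tilting class if and only if it is closed under direct summands and has the two-out-of-three property for short exact sequences in\/~$\E_\mx$. Each $\infty$-tilting class is an exact category with enough projective objects\/ $\Add(T)$ and enough injective objects\/~$\A_\inj$. \par
\textup{(b)} There are a complete, cocomplete abelian category\/ $\B$ and a functor $\Psi\colon\A\to\B$ with a left adjoint $\Phi$ such that $P=\Psi(T)$ is a projective generator, $W=\Psi(J)$ is an $\infty$-cotilting object, and\/ $\Hom_\B(P,\Psi({-}))\simeq\Hom_\A(T,{-})$. The rule\/ $\F=\Psi(\E)$ is a bijection between the $\infty$-tilting classes for $T$ and the $\infty$-cotilting classes for~$W$. The functors $\Psi$ and $\Phi$ restrict to mutually inverse exact equivalences\/ $\E\simeq\F$, under which\/ $\Add(T)\simeq\B_\proj$ and\/ $\A_\inj\simeq\Prod(W)$. Starting from the $\infty$-tilting object $W\in\B^\sop$, one recovers\/~$\A^\sop$.
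\end{thm}

By the last assertion, every result below has a dual in which $\A$ and $\B$ exchange roles. We always write $\F=\Psi(\E)$ and $\F'=\Psi(\E')$.

\begin{prop} \label{closure-prop}
Let\/ $\E$ be an $\infty$-tilting class. \par
\textup{(a)} $\E$ is closed under products in\/ $\A$ if and only if\/ $\F$ is closed under products in\/~$\B$. \par
\textup{(b)} $\E$ is closed under coproducts in\/ $\A$ if and only if\/ $\F$ is closed under coproducts in\/~$\B$.
\end{prop}

\begin{proof}
Part~(a): the ``only if'' is~\cite[Lemma~4.1]{PS}; it holds because $\Psi$ preserves products. Assume that $\F$ is closed under products, and let $Z_\alpha\in\E$ be a family of objects. Their injective coresolutions $0\to Z_\alpha\to I_\alpha^0\to I_\alpha^1\to\dotsb$ are acyclic in the exact category~$\E$. Apply $\Psi$ and take the product in~$\B$. Products are exact in $\B$ and preserve $\F$, so we obtain an acyclic complex in the exact category~$\F$,
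$$
0\rarrow\prod\nolimits_\alpha\Psi(Z_\alpha)\rarrow\Psi\Bigl(\prod\nolimits_\alpha I_\alpha^0\Bigr)\rarrow\Psi\Bigl(\prod\nolimits_\alpha I_\alpha^1\Bigr)\rarrow\dotsb
$$
Applying the exact functor $\Phi\colon\F\to\E$, we see that the kernel of $\prod_\alpha I^0_\alpha\to\prod_\alpha I^1_\alpha$ belongs to~$\E$. This kernel is $\prod_\alpha Z_\alpha$. Part~(b) is dual.
\end{proof}

\Section{Mixed Complexes}
\label{mixed-secn}

We write $\Hot$ for the unbounded homotopy category and $\Ac(\A)\subset\Hot(\A)$ for the acyclic complexes. For an $\infty$-tilting class $\E$, the subcategory $\Ac(\E)\subset\Hot(\E)$ consists of the acyclic complexes with cocycles in~$\E$. It is thick since $\E$ is idempotent-complete~\cite[Section~10]{Bu}, and $\D(\E)=\Hot(\E)/\Ac(\E)$. By~(iii), a bounded below complex in $\E$ which is acyclic in $\A$ belongs to $\Ac(\E)$. The silly truncations are denoted by $\sigma_{<n}$ and $\sigma_{\ge n}$. Any complex $Y$ is the cone of a morphism $(\sigma_{<n}Y)[-1]\to\sigma_{\ge n}Y$.

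A bounded above complex $Y$ in $\E$ has a projective resolution $\bp Y\to Y$, with terms in $\Add(T)$ and cone in $\Ac(\E)$. A bounded below complex $Y$ in $\A$ has an injective resolution $Y\to\bi Y$. We choose them with the same upper, respectively lower, bound as~$Y$. Both $\bp$ and $\bi$ are triangulated functors between the homotopy categories; see~\cite[Section~12]{Bu}. For an object $Z\in\E_\mx$, put
$$
\bt Z=\cone(\bp Z\to\bi Z).
$$
This is an acyclic complex whose object of cocycles in degree~$0$ is~$Z$.

Let us call a complex $X$ in $\A$ \emph{mixed} if
\begin{itemize}
\item each term $X^n$ has the form $T'\oplus I$ with $T'\in\Add(T)$ and $I\in\A_\inj$;
\item $X^n\in\Add(T)$ for $n\ll0$, and $X^n\in\A_\inj$ for $n\gg0$.
\end{itemize}
The mixed complexes form a full triangulated subcategory $\M\subset\Hot(\E_\mn)$. The notion is self-dual: $\Psi$ identifies $\M$ with the category of complexes in $\B$ built in the same way from $\B_\proj$ and $\Prod(W)$. We consider the thick subcategories
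$$
\K_\E=\M\cap\Ac(\E),\qquad \K_\A=\M\cap\Ac(\A),\qquad
\K_\B=\{X\in\M\mid\Psi(X)\in\Ac(\B)\},
$$
and abbreviate $\K_\mn=\K_{\E_\mn}$ and $\K_\mx=\K_{\E_\mx}$. Note that $\Psi(X)$ is acyclic if and only if $\Hom_\A(T,X)$ is.

\begin{lem} \label{cocycle-lem}
\textup{(a)} One has\/ $\K_\A\cap\K_\B=\K_\mx$. \par
\textup{(b)} Let $X\in\K_\mx$, and let $Z$ be its object of cocycles in a sufficiently low degree. Then $X\in\K_\E$ if and only if $Z\in\E$. If\/ $\K\subset\M$ is a thick subcategory containing all bounded below acyclic mixed complexes, then $X\in\K$ if and only if\/ $\bt Z\in\K$.
\end{lem}

\begin{proof}
Part~(a): the inclusion $\supset$ is clear. Let $X\in\K_\A\cap\K_\B$ have cocycles~$Z^n$. The sequences $0\to Z^n\to X^n\to Z^{n+1}\to0$ stay exact under $\Hom_\A(T,{-})$. Hence $\Ext^1_\A(T,Z^n)=0$ for all $n$, and the higher Ext groups vanish by dimension shifting. For $n\ll0$, the complex $\sigma_{<n}X$ provides the resolution of $Z^n$ required in the definition of~$\E_\mx$. The other cocycles lie in $\E_\mx$ by~(iii).

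Part~(b): the first assertion follows from the two-out-of-three property. For the second one, let $Z=Z^n$, where $X^m\in\Add(T)$ for all $m<n$. Then we can take a shift of $\sigma_{<n}X$ as $\bp Z$. The identity of $Z$ extends to a quasi-isomorphism $\sigma_{\ge n}X\to(\bi Z)[-n]$, whose cone is a bounded below acyclic mixed complex. This cone is homotopy equivalent to the cone of the induced morphism $X\to(\bt Z)[-n]$.
\end{proof}

Our aim is to show that $\D(\E)$ and $\D(\A)$ are quotients of~$\M$. Passing to a mixed complex takes a left resolution followed by a right one, so we need a two-sided form of the usual cofinality criterion. Let $\sH$ be a triangulated category containing $\M$ as a full triangulated subcategory, and let $\N\subset\sH$ be thick. Say that a morphism $f\colon X\to Z$ in $\sH$, with $X\in\M$, is \emph{replaceable} if there are a morphism $g\colon X\to\widetilde Z$ in $\M$ and an isomorphism $u\colon Z\to\widetilde Z$ in $\sH/\N$ such that $uf=g$ in $\sH/\N$.

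\begin{lem} \label{criterion-lem}
If all morphisms in\/ $\sH$ with source in\/ $\M$ are replaceable, then the functor $R\colon\M/(\M\cap\N)\to\sH/\N$ is an equivalence.
\end{lem}

\begin{proof}
The case $X=0$ shows that $R$ is essentially surjective. A morphism in $\sH/\N$ between $X_1$ and $X_2\in\M$ is a fraction $s^{-1}f$, with $f\colon X_1\to Z$ and $s\colon X_2\to Z$. Replace $(f,s)\colon X_1\oplus X_2\to Z$ by a morphism $(g,s')$ in~$\M$. Then $s'=us$ is invertible in $\sH/\N$, so its cone lies in $\M\cap\N$, and $s^{-1}f=s'^{-1}g$. Thus $R$ is full.

Since $\N$ is thick, $R$ annihilates no nonzero object, so it reflects isomorphisms. Faithfulness now follows by an argument of Rickard~\cite{Ri}. Suppose $R(f)=0$, and let $j$ be the morphism from the target of $f$ to its cone. Then $R(j)$ is a split monomorphism. By fullness there is $h$ such that $R(hj)$ is the identity. So $hj$ is invertible, and $jf=0$ gives $f=0$.
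\end{proof}

\begin{lem} \label{surgery-lem}
Let\/ $\sH$ be\/ $\Hot(\A)$ or\/ $\Hot(\E)$, and assume that\/ $\N$ contains all bounded below acyclic complexes in\/~$\sH$. Let $f\colon X\to Z$ be a morphism with $X\in\M$, and put $Y=\cone(f)$. Suppose that there is a morphism $Q\to\sigma_{<0}Y$ with cone in\/ $\N$, where $Q$ is a complex in\/ $\Add(T)$ concentrated in negative degrees. Then $f$ is replaceable.
\end{lem}

\begin{proof}
Let $Y'$ be the cone of the composition $Q[-1]\to(\sigma_{<0}Y)[-1]\to\sigma_{\ge0}Y$. Its terms in negative degrees belong to $\Add(T)$, and there is a morphism $Y'\to Y$ with cone in~$\N$. Let $Z'$ be the cone of $Y'[-1]\to Y[-1]\to X$. Completing to a morphism of triangles, we factorize $f$ in $\sH$ as $X\to Z'\to Z$, where $Z'\to Z$ is invertible in $\sH/\N$.

Choose $n$ such that the terms of $Z'$ in degrees $<n$ belong to $\Add(T)$. Let $\widetilde Z$ be the cone of $(\sigma_{<n}Z')[-1]\to\bi(\sigma_{\ge n}Z')$. This is a mixed complex. The cone of the natural morphism $Z'\to\widetilde Z$ is homotopy equivalent to a bounded below acyclic complex in~$\sH$. So the composition $X\to Z'\to\widetilde Z$ replaces~$f$.
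\end{proof}

\begin{prop} \label{exact-prop}
For any $\infty$-tilting class\/ $\E$, the functor\/ $\M/\K_\E\to\D(\E)$ is an equivalence.
\end{prop}

\begin{proof}
Apply Lemmas~\ref{criterion-lem} and~\ref{surgery-lem} with $\sH=\Hot(\E)$, $\N=\Ac(\E)$, and $Q=\bp(\sigma_{<0}Y)$.
\end{proof}

The case of $\Hot(\A)$ is more delicate, since an object of $\A$ need not have a resolution by objects of $\Add(T)$. Call a thick subcategory $\N\subset\Hot(\A)$ \emph{admissible} if it is closed under countable coproducts and contains the bounded below acyclic complexes and the complexes $\bt I$ with $I\in\A_\inj$. For example, $\Ac(\A)$ is admissible.

We use the telescope construction of~\cite{BN}. If a complex $Y$ is the colimit of a chain $Y_0\to Y_1\to\dotsb$ of termwise split monomorphisms, then the sequence
\begin{equation} \label{telescope}
0\rarrow\coprod\nolimits_r Y_r\overset{1-\mathrm{shift}}{\relbar\joinrel\relbar\joinrel\rarrow}\coprod\nolimits_r Y_r\rarrow Y\rarrow0
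\end{equation}
is termwise split exact, so it gives a triangle in $\Hot(\A)$. In this situation we say that $Y$ is the \emph{split union} of the~$Y_r$.

\begin{prop} \label{abelian-prop}
For any admissible\/ $\N\subset\Hot(\A)$, the functor
$$
\M/(\M\cap\N)\rarrow\Hot(\A)/\N
$$
is an equivalence. Two admissible subcategories having the same intersection with\/ $\M$ coincide.
\end{prop}

\begin{proof}
Let $f\colon X\to Z$ be a morphism of complexes with $X$ mixed. Every complex embeds into a complex of injectives, so there is an exact sequence of complexes $0\to Z\to I_0\to I_1\to\dotsb$ in which each $I_j$ has injective terms. Let $Z'$ be the total complex of $I_0\to I_1\to\dotsb$, formed with coproducts. Let $Z'_r$ be the total complex of $\sigma_{\ge-r}I_0\to\sigma_{\ge-r}I_1\to\dotsb$. The latter involves only finite direct sums, so it is a bounded below complex of injectives, and $\sigma_{\ge-r}Z\to Z'_r$ is a quasi-isomorphism. The cone of $Z\to Z'$ is the split union of the cones of these quasi-isomorphisms. By~\eqref{telescope}, it belongs to~$\N$. It therefore suffices to show that the composition $X\to Z'$ is replaceable.

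Put $Y=\cone(X\to Z')$. Then $\sigma_{<0}Y$ is the split union of the complexes
$$
Y_r=\sigma_{<0}\cone(\sigma_{\ge-r}X\to Z'_r).
$$
Each $Y_r$ is \emph{bounded} and has terms of the form $T'\oplus I$. The cone of $\bp Y_r\to Y_r$ belongs to~$\N$. Indeed, this holds for the one-term complexes $T'$ and $I$, and the property is preserved by shifts and cones.

Lift the morphisms $Y_r\to Y_{r+1}$ to morphisms $\bp Y_r\to\bp Y_{r+1}$. Let $Q$ be the cone of the endomorphism $1-\mathrm{shift}$ of $\coprod_r\bp Y_r$. As $\Add(T)$ is closed under coproducts, $Q$ is a complex in $\Add(T)$, concentrated in negative degrees. The morphism $\coprod_r\bp Y_r\to\coprod_rY_r$ has its cone in $\N$, and it extends to a morphism from the triangle defining $Q$ to the triangle~\eqref{telescope} for $\sigma_{<0}Y$. The resulting morphism $Q\to\sigma_{<0}Y$ thus has its cone in $\N$ as well. Now Lemmas~\ref{surgery-lem} and~\ref{criterion-lem} prove the first assertion.

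If $\N_1$ and $\N_2$ are admissible and meet $\M$ in the same subcategory, then so does the admissible subcategory $\N_1\cap\N_2$. Hence both functors $\Hot(\A)/(\N_1\cap\N_2)\to\Hot(\A)/\N_i$ are equivalences, and $\N_1=\N_2$.
\end{proof}

\Section{The Derived \texorpdfstring{$\infty$}{Infinity}-Tilting-Cotilting Correspondence}
\label{correspondence-secn}

We can now prove the unconditional form of~\cite[Proposition~4.2 and Remark~4.3]{PS} for the functors below $\D(\E)$, together with the classification.

\begin{thm} \label{main-thm}
Let $T$ be an $\infty$-tilting object in a complete, cocomplete abelian category\/ $\A$ with an injective cogenerator, and let\/ $\B$ be the corresponding abelian category. \par
\textup{(a)} For any $\infty$-tilting classes\/ $\E\subset\E'$, all the arrows in Figure\/~\textup{\ref{main-fig}} are Verdier quotient functors. \par
\textup{(b)} The rule\/ $\E\longmapsto\ker(\D(\E_\mn)\to\D(\E))$ is an isomorphism between the ordered collections of
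\begin{enumerate}
\item the $\infty$-tilting classes for $T$ in\/ $\A$ (equivalently, the $\infty$-cotilting classes for $W$ in\/~$\B$), and
\item the thick subcategories of\/ $\D(\E_\mn)$ annihilated by both the functors\/ $\D(\E_\mn)\to\D(\A)$ and\/ $\D(\E_\mn)\to\D(\B)$.
\end{enumerate}
In particular, $\D(\E_\mx)$ is the quotient of\/ $\D(\E_\mn)$ by the intersection of the kernels of these two functors.
\end{thm}

\begin{figure}
\[
\xymatrix@R=1.6em{
& \M \ar@{->>}[dl] \ar@{->>}[dr] \\
\D(\E) \ar@{=}[rr] \ar@{->>}[d] && \D(\F) \ar@{->>}[d] \\
\D(\E') \ar@{=}[rr] \ar@{->>}[d] && \D(\F') \ar@{->>}[d] \\
\D(\A) && \D(\B)
}
\]
\caption{Verdier quotient functors for arbitrary $\infty$-tilting classes $\E\subset\E'$.}
\label{main-fig}
\end{figure}

\begin{proof}
Part~(a): by Proposition~\ref{exact-prop}, Proposition~\ref{abelian-prop} for $\N=\Ac(\A)$, and the dual of the latter, we have
$$
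\D(\E)\simeq\M/\K_\E,\qquad\D(\A)\simeq\M/\K_\A,\qquad\D(\B)\simeq\M/\K_\B.
$$
The arrows in the diagram are those induced by the inclusions $\K_\E\subset\K_{\E'}\subset\K_\A\cap\K_\B$.

Part~(b): by part~(a) and Lemma~\ref{cocycle-lem}(a), the subcategories in~(2) correspond to the thick subcategories $\K\subset\M$ with $\K_\mn\subset\K\subset\K_\mx$. We have to show that $\E\mapsto\K_\E$ is a bijection onto these. Put
$$
\E_\K=\{Z\in\E_\mx\mid\bt Z\in\K\}.
$$
This class contains $\E_\mn$. It is closed under direct summands, because $\bt$ is additive. By the horseshoe lemma, a short exact sequence $0\to Z'\to Z\to Z''\to0$ in $\E_\mx$ gives a termwise split short exact sequence $0\to\bt Z'\to\bt Z\to\bt Z''\to0$ for a suitable choice of resolutions. So $\E_\K$ has the two-out-of-three property, and it is an $\infty$-tilting class by Theorem~\ref{ps-thm}(a).

All bounded below acyclic mixed complexes belong to $\K_\mn\subset\K$. Hence Lemma~\ref{cocycle-lem}(b) gives $\K_{\E_\K}=\K$. The same lemma shows that $\bt Z\in\K_\E$ if and only if $Z\in\E$, that is, $\E_{\K_\E}=\E$. Both maps preserve inclusions.
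\end{proof}

The theorem also tells when the conventional derived categories can be compared directly.

\begin{cor} \label{conventional-cor}
The following conditions are equivalent:
\begin{enumerate}
\item $\Ext^i_\A(T,Z)=0$ for all $i>0$ and all objects $Z$ having a left resolution by objects of\/ $\Add(T)$;
\item the functor\/ $\D(\E_\mx)\to\D(\A)$ is an equivalence;
\item for some (equivalently, any) $\infty$-tilting class\/ $\E$, the functor\/ $\D(\E)\to\D(\B)$ factorizes through\/ $\D(\E)\to\D(\A)$.
\end{enumerate}
When they hold, the induced functor\/ $\D(\A)\to\D(\B)$ is a Verdier quotient functor. This is the case whenever $T$ has finite projective dimension.
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{main-thm}, each of~(2) and~(3) means that $\K_\A\subset\K_\B$, and the induced functor is then $\M/\K_\A\to\M/\K_\B$. Assume~(1), and let $X\in\K_\A$. The functors $\Ext^i_\A(T,{-})$, $i>0$, vanish on the cocycles of $X$ in low degrees, hence on all its cocycles. So $X\in\K_\B$. Conversely, splicing a left resolution of $Z$ by objects of $\Add(T)$ with $\bi Z$ gives a complex in~$\K_\A$. If $\K_\A=\K_\mx$, it follows that $Z\in\E_\mx$. Finally, if $T$ has finite projective dimension, then~(1) follows by dimension shifting.
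\end{proof}

The last assertion was obtained in~\cite[Example~6.2]{PS} under the closure hypothesis.

\Section{Pseudo-Derived Equivalences}
\label{pseudo-secn}

The \emph{coacyclic} complexes form the smallest triangulated subcategory $\Ac^\co(\A)\subset\Hot(\A)$ which is closed under coproducts and contains the totalizations of short exact sequences of complexes. One puts $\D^\co(\A)=\Hot(\A)/\Ac^\co(\A)$. Bounded below acyclic complexes are coacyclic~\cite[Lemma~2.1]{Psemi}. Coacyclic complexes are left orthogonal in $\Hot(\A)$ to all complexes of injectives, as is immediate from the definition.

A \emph{pseudo-coderived category} of $\A$ is a quotient $\D'=\Hot(\A)/\N$ by a thick subcategory with $\Ac^\co(\A)\subset\N\subset\Ac(\A)$; see~\cite[Section~1]{Pps}. We call it \emph{continuous} if $\N$ is closed under coproducts. In that case termwise coproducts of complexes are coproducts in~$\D'$ \cite[Corollary~3.2.11]{Ne}. \emph{Pseudo-contraderived categories} $\D''$ of $\B$, and their continuity, are defined dually, using products.

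The following lemma is a variant of~\cite[Proposition~5.5 and Remark~5.6]{PS}.

\begin{lem} \label{t-structure-lem}
\textup{(a)} A pseudo-coderived category\/ $\D'$ has a t-structure $(\D_\A^{\le0},\D_\A^{\ge0})$ with heart\/~$\A$. Here\/ $\D_\A^{\le0}$ consists of the complexes with no cohomology in positive degrees, and\/ $\D_\A^{\ge0}$ consists of the objects isomorphic to complexes concentrated in nonnegative degrees. One has\/ $\bigcap_n\D_\A^{\ge n}=0$, and\/ $\Hom_{\D'}(Y,Z)=\Hom_{\D(\A)}(Y,Z)$ for bounded below~$Z$. \par
\textup{(b)} A pseudo-contraderived category\/ $\D''$ has the dual t-structure $(\D_\B^{\le0},\D_\B^{\ge0})$ with heart\/~$\B$. One has\/ $\bigcap_n\D_\B^{\le n}=0$, and\/ $\Hom_{\D''}(P,Y[n])=\Hom_\B(P,H^n(Y))$ for all~$Y$.
\end{lem}

\begin{proof}
Part~(a): if $Z$ is bounded below, then $Z\to\bi Z$ is invertible in $\D'$, and $\bi Z$ is right orthogonal to $\Ac(\A)\supset\N$. This proves the formula for Hom and the orthogonality axiom. Short exact sequences of complexes give triangles in $\D'$, so the canonical truncations provide the required decompositions. Bounded below acyclic complexes vanish in $\D'$, which gives the assertions about the heart and the intersection. Part~(b) is dual.
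\end{proof}

\begin{prop} \label{coderived-prop}
An $\infty$-tilting class\/ $\E$ is closed under coproducts if and only if the inclusion\/ $\E\to\A$ induces an equivalence between\/ $\D(\E)$ and a continuous pseudo-coderived category\/ $\Hot(\A)/\N$. The subcategory\/ $\N=\N_\E$ is then unique. It is admissible, and\/ $\M\cap\N_\E=\K_\E$.
\end{prop}

\begin{proof}
If $\E$ is closed under coproducts, then $\D^\co(\E)\to\D^\co(\A)$ is an equivalence~\cite[Proposition~4.2(a)]{PS}. Let $\N$ be the kernel of the composition $\Hot(\A)\to\D^\co(\A)\simeq\D^\co(\E)\to\D(\E)$. It consists of the complexes isomorphic in $\D^\co(\A)$ to complexes from $\Ac(\E)$. So it is contained in $\Ac(\A)$ and closed under coproducts, and $\Hot(\A)/\N\simeq\D(\E)$.

Conversely, let $\N$ be as in the statement, so that $\Hot(\E)\cap\N=\Ac(\E)$. Then $\N$ is admissible and $\M\cap\N=\K_\E$, whence $\N$ is unique by Proposition~\ref{abelian-prop}. Let $Z$ be the coproduct of a family of objects $Z_\alpha\in\E$. The cones of $\bp Z_\alpha\to Z_\alpha$ lie in $\N$, hence so does their coproduct. The cone of $Z\to\bi Z$ lies in $\N$ too. Therefore the mixed complex $\cone(\coprod_\alpha\bp Z_\alpha\to\bi Z)$ belongs to $\M\cap\N=\K_\E$. Its object of cocycles in degree~$0$ is $Z$, so $Z\in\E$.
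\end{proof}

In the next theorem, the equivalence is only required to behave correctly on two objects. It is not assumed to come from an $\infty$-tilting class, or to agree with~$\Psi$.

\begin{thm} \label{pseudo-thm}
For a continuous pseudo-coderived category\/ $\D'=\Hot(\A)/\N$, the following conditions are equivalent:
\begin{enumerate}
\item there is a triangulated equivalence from\/ $\D'$ to a continuous pseudo-contraderived category\/ $\D''$ of\/ $\B$ which takes $T$ to $P$ and $J$ to $W$, up to isomorphism;
\item $\N=\N_\E$ for an $\infty$-tilting class\/ $\E$ closed under both products and coproducts in\/~$\A$.
\end{enumerate}
The class\/ $\E$ in\/~\textup{(2)} is unique. In particular, an equivalence as in\/~\textup{(1)} exists for some\/ $\D'$ if and only if $T$ has an $\infty$-tilting class closed under products and coproducts.
\end{thm}

\begin{proof}
The class $\E$ is determined by $\M\cap\N=\K_\E$. The implication (2)~$\Rightarrow$~(1) is the construction of~\cite{PS}: the class $\F$ is closed under products, so $\D(\E)\simeq\D(\F)$ is an equivalence of the required kind by Proposition~\ref{coderived-prop} and its dual.

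Assume~(1), and identify $\D'=\D=\D''$. The category $\D$ has coproducts and products, and it carries the two t-structures of Lemma~\ref{t-structure-lem}. For $Y\in\D_\A^{\ge0}$ and $n<0$ we have $\Hom_\D(P,Y[n])=\Hom_\D(T,Y[n])=0$. Thus $\D_\A^{\ge0}\subset\D_\B^{\ge0}$, and $\D_\B^{\le0}\subset\D_\A^{\le0}$ by passing to left orthogonals. Consequently
$$
\E:=\A\cap\B=\A\cap\D_\B^{\le0}=\B\cap\D_\A^{\ge0}.
$$

Let us check that $\E$ is an $\infty$-tilting class. The aisle $\D_\B^{\le0}$ is closed under direct summands, extensions, cones, and coproducts. So $\E$ satisfies~(iii) and is closed under coproducts in~$\A$. Dually, $\E$ is closed under kernels of epimorphisms in $\B$ and under products in~$\D$. In particular, the product in $\D$ of a family of objects of $\E$ lies in the full subcategory $\A$, so it is also their product in~$\A$. Hence $\E$ is closed under products in~$\A$. Since $T=P$ and $J=W$ belong to $\E$, condition~(i) follows. Condition~(ii) holds because $\Ext^1_\A(T,Z)=\Hom_\D(P,Z[1])=0$ for $Z\in\B$.

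An $\Add(T)$-precover $T'\to Z$ of an object $Z\in\E$ is made surjective by $\Hom_\D(P,{-})$. So it is an epimorphism in $\B$, and its kernel $Z'$ in $\B$ lies in~$\E$. The triangle $Z'\to T'\to Z\to Z'[1]$ has its vertices in $\A$, so it comes from a short exact sequence in~$\A$. This proves~(iv).

It remains to show that $\N=\N_\E$. Observe first that any complex $Q$ in $\Add(T)$ concentrated in nonpositive degrees belongs to $\D_\B^{\le0}$. This is clear for the bounded complexes $\sigma_{\ge-r}Q$, and it follows for their split union $Q$ by~\eqref{telescope}.

Let $Z\in\E$, and let $Z_r\in\E$ be the $r$-th syzygy in $\bp Z$. The complex $\cone(\bp Z_r\to Z_r)[r]$ is a subcomplex of $\cone(\bp Z\to Z)$ with a bounded acyclic quotient. So these two complexes are isomorphic in $\D$, and $\cone(\bp Z\to Z)\in\D_\B^{\le-r}$ for every~$r$. By Lemma~\ref{t-structure-lem}(b), this cone vanishes in $\D$, that is, $\bt Z\in\N$. Thus $\N$ is admissible, and $\K_\E\subset\N$ by Lemma~\ref{cocycle-lem}(b).

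Conversely, let $X\in\M\cap\N$ have cocycles~$Z^n$. As $X$ is acyclic, $\sigma_{\ge n}X\simeq Z^n[-n]$ in~$\D$. As $X$ vanishes in $\D$, it follows that $Z^n\simeq(\sigma_{<n}X)[n-1]$. For $n\ll0$, the latter is a complex in $\Add(T)$ concentrated in nonpositive degrees, so $Z^n\in\A\cap\D_\B^{\le0}=\E$. By~(iii), $X\in\K_\E$. We have shown that $\M\cap\N=\K_\E=\M\cap\N_\E$, and Proposition~\ref{abelian-prop} gives $\N=\N_\E$.
\end{proof}

\Section{Examples}
\label{examples-secn}

\begin{ex} \label{gorenstein-ex}
Let $\A$ be a locally Noetherian Grothendieck category, and let $T=J$ satisfy $\Add(J)=\A_\inj$. Then $\E_\mn=\A_\inj$, and $\E_\mx$ is the class of Gorenstein injective objects~\cite[Examples~6.3 and~6.4]{PS}. Here $\M=\Hot(\A_\inj)$, and $\K_\mx$ consists of the totally acyclic complexes. So the derived category of Gorenstein injective objects is always the quotient of $\Hot(\A_\inj)$ by the totally acyclic complexes.

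Over the ring of~\cite[Example~B]{HLZ}, the class $\E_\mx$ is not closed under coproducts. By Proposition~\ref{coderived-prop}, the inclusion $\E_\mx\to\A$ then does not identify $\D(\E_\mx)$ with a continuous pseudo-coderived category. Still, the class $\E_\mn$ satisfies Theorem~\ref{pseudo-thm}(2).
\end{ex}

In our main example no choice of the class helps. Let $k$ be a field containing two multiplicatively independent elements $p$, $q\in k^\times$, such as $2$, $3\in\mathbb Q$. Let $\Lambda$ be the $k$-algebra with generators $a$, $b$, $c$ and relations
$$
a^2=b^2=c^2=0,\qquad ab+p\,ba=0,\qquad ac+ca=0,\qquad p\,bc+q\,cb=0.
$$
This quantum exterior algebra is local and self-injective of dimension~$8$. Let $\A$ be the category of all left $\Lambda$-modules. Its projective and injective objects coincide.

\begin{thm} \label{example-thm}
There is a countably generated $\infty$-tilting $\Lambda$-module $T$ with the following properties. \par
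\textup{(a)} No $\infty$-tilting class for $T$ is closed under countable coproducts. \par
\textup{(b)} No triangulated equivalence between a continuous pseudo-coderived category of\/ $\A$ and a pseudo-contraderived category of\/ $\B$ takes $T$ to~$P$. \par
\textup{(c)} There is a coacyclic bounded above complex $X$ in\/ $\Add(T)$ such that $\Psi(X)$ is not acyclic. Hence no triangulated functor from any pseudo-coderived category of\/ $\A$ to any pseudo-contraderived category of\/ $\B$ agrees with $\Psi$ on the bounded above complexes in\/ $\Add(T)$. \par
\textup{(d)} For no $\infty$-tilting class\/ $\E$ is the functor\/ $\Hot(\A_\inj)\to\D(\E)$ essentially surjective.
\end{thm}

The idea is to transport graded $k[x]$-modules to $\Lambda$-modules by a twisted version of the Bernstein--Gelfand--Gelfand construction~\cite{BGG}. The use of a parameter of infinite order to separate the syzygies of a module comes from the example of Schulz~\cite{Sch}. Tensoring with a Pr\"ufer module removes the self-extensions that would otherwise remain in degree one.

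Let $U=(U_n)_{n\in\boZ}$ be a family of $\boZ$-graded $k[x]$-modules, where $\deg x=1$, and write $U_n=\bigoplus_mU_{n,m}$. Put $\Pi=k[z,z^{-1}]/k[z]$ and
$$
V=\bigoplus\nolimits_{n,m}U_{n,m}\ot_k\Pi.
$$
Let $x$ act on $V$ through the first factor, and let $y$ act on $U_{n,m}\ot\Pi$ by multiplication with $p^nq^m(1+z)$. Then $yx=qxy$. For $i\in\boZ$, define an endomorphism of the free $\Lambda$-module $\Lambda\ot V$ by
$$
\delta_i(\lambda\ot v)=\lambda a\ot v+p^i\lambda b\ot yv+\lambda c\ot xv,
$$
and put $\Gamma(U)=\coker\delta_0$. If $U_n=L$ and all the other members of the family are zero, we write $\Gamma_n(L)$ for $\Gamma(U)$. Denote by $\Hom_\gr$ and $\Ext_\gr$ the groups computed in the category of graded $k[x]$-modules with degree-preserving maps.

\begin{lem} \label{ext-lem}
\textup{(a)} The functor $\Gamma$ is exact and preserves coproducts. For all $n$ and $L$ there is an exact sequence $0\to\Gamma_{n+1}(L)\to F\to\Gamma_n(L)\to0$ with $F$ a free $\Lambda$-module. \par
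\textup{(b)} For any two families $U$, $U'$ and all $i\ge1$,
$$
\Ext^i_\Lambda(\Gamma(U),\Gamma(U'))\simeq\prod_{n\in\boZ}\bigl(\Hom_\gr(U_n,U'_{n+i})\oplus\Ext^1_\gr(U_n,U'_{n+i-1})\bigr)^\boN.
$$
\end{lem}

\begin{proof}
Part~(a): we have
$$
\delta_i\delta_{i+1}(\lambda\ot v)=p^i\lambda(ab+p\,ba)\ot yv+\lambda(ac+ca)\ot xv+p^i\lambda(p\,bc+q\,cb)\ot xyv=0.
$$
Let $\Lambda_0\subset\Lambda$ be the subalgebra with basis $1$, $b$, $c$, $bc$, so that $\Lambda=\Lambda_0\oplus\Lambda_0a$. For $\lambda\in\Lambda_0$, one has $\delta_i(\lambda\ot v)\equiv\lambda a\ot v$ modulo $\Lambda_0\ot V$. Hence $\delta_i$ is injective on $\Lambda_0\ot V$, and
$$
\Lambda\ot V=(\Lambda_0\ot V)\oplus\delta_i(\Lambda_0\ot V)\qquad\text{for all $i$}.
$$
It follows that $\ker\delta_i=\operatorname{im}\delta_{i+1}$ and that $\Gamma(U)\simeq\Lambda_0\ot V$ naturally as a $\Lambda_0$-module. This proves the first assertion. The second one follows because $\coker\delta_1=\Gamma_{n+1}(L)$ when $\coker\delta_0=\Gamma_n(L)$.

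Part~(b): the maps $\delta_i$, $i\ge0$, form a free resolution of $\Gamma(U)$. So the groups in question are the cohomology of the complex with all terms equal to $\Hom_k(V,\Gamma(U'))$ and with differentials
$$
(d_if)(v)=a\,f(v)+p^i\,b\,f(yv)+c\,f(xv).
$$
The element $a$ acts on $\Gamma(U')=\Lambda_0\ot V'$ by the formulas
\begin{align*}
a(1\ot v)&=-b\ot yv-c\ot xv, & a(b\ot v)&=p\,bc\ot xv,\\
a(c\ot v)&=-pq^{-1}\,bc\ot yv, & a(bc\ot v)&=0.
\end{align*}
Write $f=1\ot f_0+b\ot f_1+c\ot f_2+bc\ot f_3$ with $f_j\in H=\Hom_k(V,V')$. For $\mu\in k^\times$ and $g\in H$, put $\partial_\mu g=\mu gy-yg$. Then
$$
d_if=b\ot\partial_{p^i}f_0+c\ot(f_0x-xf_0)+pq^{-1}\,bc\ot\bigl(qxf_1-f_1x+\partial_{qp^{i-1}}f_2\bigr).
$$
For $j\in\boZ$, let $C_j$ be the complex $H\to H\oplus H\to H$ in degrees $0$, $1$, $2$ with differentials
$$
g\longmapsto(\partial_{p^j}g,\ gx-xg),\qquad(g_1,g_2)\longmapsto qxg_1-g_1x+\partial_{qp^j}g_2.
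$$
The formula for $d_i$ shows that, for $i\ge1$,
\begin{equation} \label{splitting}
\Ext^i_\Lambda(\Gamma(U),\Gamma(U'))\simeq H^0(C_i)\oplus H^1(C_{i-1})\oplus H^2(C_{i-2}).
\end{equation}

Let $V^\mu$ be the $k[y]$-module $V$ with the action of $y$ multiplied by~$\mu$. The kernel and cokernel of $\partial_\mu$ are $\Hom_{k[y]}(V^\mu,V')$ and $\Ext^1_{k[y]}(V^\mu,V')$. The cokernel vanishes, since $V'$ is a direct sum of Pr\"ufer $k[y]$-modules and hence injective. So $C_j$ is quasi-isomorphic to its two-term subcomplex
\begin{equation} \label{two-term}
\ker\partial_{p^j}\rarrow\ker\partial_{qp^j},\qquad g\longmapsto gx-xg.
\end{equation}
The scalars $p^nq^m$ are pairwise distinct, so the summands $U_{n,m}\ot\Pi$ are the primary components of~$V$, and likewise for~$V'$. For any vector space $S$ there is a natural isomorphism $\Hom_{k[z]}(\Pi,S\ot\Pi)\simeq S[[z]]=S^\boN$. Therefore
$$
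\ker\partial_{p^jq^l}\simeq\prod\nolimits_{n,m}\Hom_k(U_{n,m},U'_{n+j,m+l})^\boN.
$$
For graded $k[x]$-modules $L$ and $L'$, the groups $\Hom_\gr(L,L')$ and $\Ext^1_\gr(L,L')$ are the kernel and cokernel of the map
\begin{equation} \label{graded-complex}
\prod\nolimits_m\Hom_k(L_m,L'_m)\rarrow\prod\nolimits_m\Hom_k(L_m,L'_{m+1}),\qquad g\longmapsto gx-xg.
\end{equation}
Thus~\eqref{two-term} is the product over $n$ of countable powers of the complexes~\eqref{graded-complex} for $L=U_n$ and $L'=U'_{n+j}$. In particular, $H^2(C_j)=0$, and~\eqref{splitting} gives the desired formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example-thm}]
Let $N=k[x,x^{-1}]/xk[x]$; it is one-dimensional in each degree $\le0$. For $j\ge0$, let $S_j$ be the one-dimensional graded module in degree~$-j$. Put
$$
G=\Gamma_0(N),\qquad T=\Lambda\oplus G\oplus\bigoplus\nolimits_{j\ge0}\Gamma_j(S_j).
$$
So $T=\Lambda\oplus\Gamma(U)$, where $U_0=N\oplus S_0$, $U_j=S_j$ for $j>0$, and $U_j=0$ for $j<0$. The dimension of $T$ is countable.

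Let us show that $T$ is $\infty$-tilting. For any set $\Sigma$ and $n$, $m\ge0$, the complex~\eqref{graded-complex} gives
\begin{itemize}
\item $\Hom_\gr(N,S_m^{(\Sigma)})=0=\Ext^1_\gr(N,S_m^{(\Sigma)})$, as $x\colon N_{-m-1}\to N_{-m}$ is bijective;
\item $\Hom_\gr(S_n,S_m^{(\Sigma)})=0$ for $m>n$, and $\Ext^1_\gr(S_n,S_m^{(\Sigma)})=0$ for $m\ge n$.
\end{itemize}
Also $\Ext^1_\gr(U_0,N^{(\Sigma)})=0$, since $N^{(\Sigma)}$ is $x$-divisible and hence injective as a graded module. By Lemma~\ref{ext-lem}, $\Ext^i_\Lambda(\Gamma(U),\Gamma(U)^{(\Sigma)})=0$ for all $i>0$. Free $\Lambda$-modules are injective, so $\Ext^i_\Lambda(T,T^{(\Sigma)})=0$ for $i>0$. Finally, $\A_\inj=\Add(\Lambda)\subset\Add(T)\subset\E_\mx$.

Let $L_j\subset N$ be the submodule spanned by $1$, $x^{-1}$,~\dots, $x^{-j}$, and put $M_j=\Gamma_0(L_j)$. Since $\Gamma_j(S_j)\in\Add(T)$, the sequences of Lemma~\ref{ext-lem}(a) show that $\Gamma_0(S_j)$ belongs to $\E_\mn$ and has projective dimension at most~$j$ in this exact category. The module $M_j$ has a filtration with quotients $\Gamma_0(S_0)$,~\dots, $\Gamma_0(S_j)$. Hence $M_j\in\E_\mn$, and $M_j$ has a \emph{finite} resolution $Q_j=\bp M_j$ by objects of $\Add(T)$.

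As $N$ is the union of the $L_j$, Lemma~\ref{ext-lem}(a) provides an exact sequence
\begin{equation} \label{nonsplit}
0\rarrow\bigoplus\nolimits_jM_j\overset{1-\mathrm{shift}}{\relbar\joinrel\relbar\joinrel\rarrow}\bigoplus\nolimits_jM_j\rarrow G\rarrow0.
\end{equation}
We claim that it does not split. By Lemma~\ref{ext-lem}(b), for any graded module $L$,
$$
\Ext^1_\Lambda(\Gamma_{-1}(N),\Gamma_0(L))\simeq\Hom_\gr(N,L)^\boN.
$$
This is nonzero for $L=N$. It is zero for $L=\bigoplus_jL_j$, because $xN=N$ while $\bigcap_rx^rL=0$. So $G$ is not a direct summand of $\bigoplus_jM_j$, which proves the claim. As $G$ is a direct summand of $T$, we obtain
\begin{equation} \label{nonvanishing}
\Ext^1_\Lambda\Bigl(T,\,\bigoplus\nolimits_jM_j\Bigr)\ne0.
\end{equation}

Part~(a): every $\infty$-tilting class contains all the $M_j$. By~\eqref{nonvanishing}, none contains their coproduct.

Part~(b): suppose that such an equivalence exists, and use it to identify the two categories. The aisle $\D_\B^{\le0}$ contains $T=P$ and is closed under coproducts, direct summands, and cones. By continuity, it contains $\Add(T)$, then $M_j\simeq Q_j$, and then $\bigoplus_jM_j$. But $\Hom(P,Y[1])=0$ for all $Y\in\D_\B^{\le0}$. In view of Lemma~\ref{t-structure-lem}(a), this contradicts~\eqref{nonvanishing}.

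Part~(c): lift the maps $M_j\to M_{j+1}$ to morphisms $Q_j\to Q_{j+1}$. Let $Q$ and $\overline Q$ be the cones of the endomorphisms $1-\mathrm{shift}$ of $\bigoplus_jQ_j$ and $\bigoplus_jM_j$, respectively. There are morphisms $Q\to\overline Q\to G$. The cone of the first one is the cone of an endomorphism of $\bigoplus_j\cone(Q_j\to M_j)$, which is a coproduct of bounded acyclic complexes. The cone of the second one is the complex~\eqref{nonsplit}. Both are coacyclic, hence so is $X=\cone(Q\to G)$.

The complex $X$ has its terms in $\Add(T)$ and is concentrated in nonpositive degrees, with $X^0=G$. The differential $X^{-1}\to X^0$ factorizes through the nonsplit epimorphism in~\eqref{nonsplit}. So the identity of $G$ is a nonzero cohomology class of $\Hom_\Lambda(G,X)$. This complex is a direct summand of $\Hom_\Lambda(T,X)$, so $\Psi(X)$ is not acyclic. Thus $X$ vanishes in every pseudo-coderived category of $\A$, while $\Psi(X)$ vanishes in no pseudo-contraderived category of~$\B$.

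Part~(d): the object $X$ is nonzero in $\D(\E)$, since its image in $\D(\B)$ is nonzero. It is a bounded above complex of projective objects of~$\E$. So for any complex of injectives $I$ we have
$$
\Hom_{\D(\E)}(X,I)=\Hom_{\Hot(\A)}(X,I)=0,
$$
where the last equality holds because $X$ is coacyclic. Hence $X$ is not isomorphic to $I$ in~$\D(\E)$.
\end{proof}

\begin{rem}
The module $T$ above is a generator, so all $\Add(T)$-precovers are epimorphisms. It follows that $\E_\mx$ consists of all modules $Z$ with $\Ext^i_\Lambda(T,Z)=0$ for $i>0$, and this class is closed under products. By Proposition~\ref{closure-prop}, the $\infty$-tilting object $W\in\B^\sop$ has the opposite behaviour: one of its classes is closed under coproducts, and none is closed under products. So neither of the two closure conditions in Theorem~\ref{pseudo-thm} follows from the other.
\end{rem}

\begin{rem}
Theorem~\ref{pseudo-thm} concerns continuous pseudo-derived categories, and we do not classify the equivalences between the others. For the module of Theorem~\ref{example-thm}, those compatible with $\Psi$ are excluded by part~(c), with no continuity assumption.
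\end{rem}

\end{document}
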